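\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Rrr}{\mathbb{R}}
\DeclareMathOperator{\cross}{cross}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{A short proof of a combinatorial identity from
the cohomology of Siegel modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Morel's computation of the intersection cohomology of Siegel modular
varieties uses an identity between a signed sum over ordered set
partitions with positive partial sums and a signed sum over matchings.
We show that both sums are the top coefficient of one element of an
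exterior algebra, namely a Wiener--Hopf factor of the product
$(1-e_{n}) \cdots (1-e_{1})$.
Computing this factor by iteration gives the ordered partitions,
and writing it in closed form gives the matchings.
The proof is self-contained and uses only the rules of
multiplication in the exterior algebra.

\vspace*{2 mm}

\noindent
{\em 2020 Mathematics Subject Classification.}
Primary 05A19;
Secondary 05A18, 14G35, 15A15, 15A75.

\vspace*{2 mm}

\noindent
{\em Keywords and phrases.}
Ordered set partitions,
matchings,
Pfaffian,
exterior algebra,
Wiener--Hopf factorization.
\end{abstract}

\section{Introduction}

This paper gives a short algebraic proof of an identity of
Morel~\cite[Proposition~A.4]{Morel}, which is also the main theorem of
Ehrenborg, Morel and Readdy~\cite[Theorem~6.4]{EMR}.
For a vector $\lambda \in \Rrr^{n}$ it states that
$S(\lambda) = (-1)^{n} \cdot T(\lambda)$,
where $S(\lambda)$ is a signed count of the ordered partitions whose
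partial $\lambda$-sums are all positive, and $T(\lambda)$ is a weighted
sum over matchings.
In~\cite{Morel} the identity serves to compare terms coming from the
Lefschetz fixed point formula with averaged discrete series characters.
None of this background is needed below.

We know of three earlier proofs.
The first is a long inductive calculation in the appendix of~\cite{Morel}.
The second, in~\cite{EMR}, evaluates both sides for weakly increasing
$\lambda$, using Bj\"orner's decomposition of the Coxeter complex for the
left-hand side. Following a method of Herb, it then establishes a
recursion for each side under adjacent transpositions by means of
sign-reversing involutions, and concludes by induction on $n$.
The third, in~\cite{EMR_II}, derives the identity from a theorem on all
finite Coxeter arrangements, proved with Herb's $2$-structures and
valuations on polyhedral cones.

Our proof treats every $\lambda$ directly, with no reordering of its
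entries, no involutions and no geometry.
The vector $\lambda$ splits the exterior algebra into a positive part
$\Lambda_{+}$ and a nonpositive part $\Lambda_{-}$, each closed under
multiplication. We look for an element $F$ in $1 + \Lambda_{+}$ such that
$F \cdot (1-e_{n}) \cdots (1-e_{1})$ lies in $\Lambda_{-}$.
Any solution has top coefficient $(-1)^{n} \cdot S(\lambda)$,
and a single multiplication shows that an explicit element with top
coefficient $T(\lambda)$ is a solution.

Both tools are classical.
Solving such a factorization problem by iterating a projection goes back
to Baxter~\cite{Baxter} and Atkinson~\cite{Atkinson}, and has its origin
in Spitzer's identity for random walks~\cite{Spitzer}.
Menous, Novelli and Thibon~\cite[Sections~3 and~9]{MNT} obtain a
factorization of this kind for noncommutative symmetric functions from
the cones defined by positivity of partial sums, and explain the link
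with Rota--Baxter algebras.
The two lemmas on the exterior algebra in
Section~\ref{section_preliminaries} are standard in the theory of
Pfaffians; see for instance Luque and Thibon~\cite[Section~3]{Luque_Thibon}.
That $T(\lambda)$ is a Pfaffian was noted in~\cite[Remark~6.3]{EMR}.
What appears to be new is the observation that Morel's identity is such a
factorization, carried out in the exterior algebra.
We prove everything that we use.

The paper is organized as follows.
Section~\ref{section_preliminaries} fixes notation and proves the two lemmas.
Section~\ref{section_main_result} states the identity,
Theorem~\ref{theorem_main}, and
Section~\ref{section_factorization} proves it.
Section~\ref{section_other_weights}, which is not needed for the proof,
applies the same argument to other weights.

\section{Preliminaries}
\label{section_preliminaries}

\subsection{Ordered partitions and matchings}

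Fix $n \geq 1$ and write $[n] = \{1,2,\ldots,n\}$.
An {\em ordered partition} of $[n]$ is a list
$\sigma = (C_{1}, \ldots, C_{k})$ of pairwise disjoint nonempty sets
with union $[n]$. We put $|\sigma| = k$.
Listing the elements of $C_{1}$ in decreasing order, then those of
$C_{2}$ in decreasing order, and so on, produces a permutation
$g(\sigma)$ in one-line notation.
The sign of a permutation $\tau$ is written $(-1)^{\tau}$.

A {\em maximal matching} on $[n]$ consists of $m = \lfloor n/2 \rfloor$
pairwise disjoint two-element subsets, called edges.
For odd $n$ it leaves one vertex isolated.
Let $M_{n}$ denote the set of these matchings.
For $p \in M_{n}$, let $\cross(p)$ count the pairs of edges
$\{a,c\}$, $\{b,d\}$ with $a<b<c<d$.
The sign $(-1)^{p}$ is $(-1)^{\cross(p)}$ for even $n$,
and $(-1)^{\cross(p) + h - 1}$ for odd $n$,
where $h$ is the isolated vertex.

\subsection{The exterior algebra}

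Let $\Lambda$ be the real associative algebra with generators
$e_{1}, \ldots, e_{n}$ and relations $e_{i} e_{j} = - e_{j} e_{i}$
for all $i$ and $j$.
For $I \subseteq [n]$, let $e_{I}$ be the product of the generators
indexed by $I$ in increasing order, with $e_{\emptyset} = 1$.
These monomials form a basis of $\Lambda$.
We write $\tp(X)$ for the coefficient of $e_{[n]}$ in $X$.
Thus $\tp(e_{\tau_{1}} \cdots e_{\tau_{n}}) = (-1)^{\tau}$
for every permutation $\tau$.

Let $\Lambda^{d}$ be the homogeneous component of degree $d$.
Elements of $\Lambda^{1}$ anticommute and have square zero.
Elements of $\Lambda^{2}$ are central and nilpotent, so their
exponentials are finite sums satisfying
$\exp(\alpha+\beta) = \exp(\alpha) \cdot \exp(\beta)$.
For $x = \sum_{h} x_{h} e_{h}$ and
$\alpha = \sum_{i<j} \alpha_{i,j} e_{i} e_{j}$ define
\begin{equation}
E(x,\alpha)
= (1+x) \cdot \exp(\alpha)
= \Big(1 + \sum_{h} x_{h} e_{h}\Big) \cdot
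  \prod_{i<j} (1 + \alpha_{i,j} e_{i} e_{j}) .
\label{equation_E}
\end{equation}

\begin{lemma}
For $x,y \in \Lambda^{1}$ and $\alpha, \beta \in \Lambda^{2}$ we have
$$ E(x,\alpha) \cdot E(y,\beta) = E(x+y, \: \alpha+\beta+xy) . $$
\label{lemma_product}
\end{lemma}
\begin{proof}
Since $x \cdot xy = y \cdot xy = 0$, we have $\exp(xy) = 1+xy$ and
$(1+x)(1+y) = (1+x+y)(1+xy)$.
Multiply the last equation by the central element $\exp(\alpha+\beta)$.
\end{proof}

\begin{lemma}
The top coefficient of $E(x,\alpha)$ is
$$
\sum_{p \in M_{n}} (-1)^{p} \cdot
\prod_{\{i<j\} \in p} \alpha_{i,j} \cdot
\begin{cases}
1 & \text{ if $n$ is even,} \\
x_{h} & \text{ if $n$ is odd and $h$ is isolated in $p$.}
\end{cases}
$$
\label{lemma_matchings}
\end{lemma}
\begin{proof}
In the expansion of~\eqref{equation_E}, the terms using each generator
exactly once are indexed by $M_{n}$.
The monomial of a matching $p$ is
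$e_{h} \cdot e_{i_{1}} e_{j_{1}} \cdots e_{i_{m}} e_{j_{m}}$,
where $i_{r} < j_{r}$ and $i_{1} < \cdots < i_{m}$,
and where $e_{h}$ is present only for odd $n$.
The letter $h$ lies in $h-1$ inversions.
Two edges with $r<s$ create $0$, $1$ or $2$ inversions according as
$j_{r} < i_{s}$, $i_{s} < j_{r} < j_{s}$ or $j_{s} < j_{r}$.
Only the middle case is a crossing, so the monomial equals
$(-1)^{p} \cdot e_{[n]}$.
\end{proof}

\section{The main result}
\label{section_main_result}

Let $\lambda \in \Rrr^{n}$, and put $\lambda_{I} = \sum_{i \in I} \lambda_{i}$
for $I \subseteq [n]$.
Let $\mathcal{P}(\lambda)$ be the set of ordered partitions
$(C_{1}, \ldots, C_{k})$ of $[n]$ such that
$\lambda_{C_{1} \cup \cdots \cup C_{j}} > 0$ for $1 \leq j \leq k$.
These are the faces of the weighted complex $\Sigma(\lambda)$ of~\cite{EMR}.
The first of our two sums is
$$
S(\lambda) = \sum_{\sigma \in \mathcal{P}(\lambda)}
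(-1)^{|\sigma|} \cdot (-1)^{g(\sigma)} .
$$
The second is
$$
T(\lambda) = \sum_{p \in M_{n}} (-1)^{p} \cdot
\prod_{\{i<j\} \in p} c_{2}(\lambda_{i},\lambda_{j}) \cdot
\begin{cases}
1 & \text{ if $n$ is even,} \\
c_{1}(\lambda_{h}) & \text{ if $n$ is odd and $h$ is isolated in $p$,}
\end{cases}
$$
where
$$
c_{1}(a) =
\begin{cases}
1 & \text{ if } a > 0, \\
0 & \text{ otherwise,}
\end{cases}
\qquad\qquad
c_{2}(a,b) =
\begin{cases}
1 & \text{ if } a, b > 0, \\
2 & \text{ if } a > -b \geq 0, \\
0 & \text{ otherwise.}
\end{cases}
$$
The two functions are related by
\begin{equation}
c_{2}(a,b) = c_{1}(a+b) \cdot \big(1 + c_{1}(a) - c_{1}(b)\big) .
\label{equation_c}
\end{equation}
Indeed, both sides vanish when $a+b \leq 0$.
When $a+b>0$, both equal $1$, $2$ or $0$ according as
$a,b>0$, $\: a > 0 \geq b$ or $b > 0 \geq a$.

\begin{theorem}[Morel]
The identity
$$ S(\lambda) = (-1)^{n} \cdot T(\lambda) $$
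holds for all $\lambda \in \Rrr^{n}$.
\label{theorem_main}
\end{theorem}

The proof occupies the next section.

\section{The factorization}
\label{section_factorization}

Let $\Lambda_{+}$ be the span of the monomials $e_{I}$ with $\lambda_{I} > 0$,
and $\Lambda_{-}$ the span of those with $\lambda_{I} \leq 0$.
Then $\Lambda = \Lambda_{+} \oplus \Lambda_{-}$ and $1 \in \Lambda_{-}$.
Both subspaces are closed under multiplication, because
$e_{I} e_{J}$ is zero unless $I$ and $J$ are disjoint, in which case it is
$\pm e_{I \cup J}$ and $\lambda_{I \cup J} = \lambda_{I} + \lambda_{J}$.
Let $\pi$ be the projection onto $\Lambda_{+}$ with kernel $\Lambda_{-}$.
Set
$$
G = (1-e_{n}) \cdots (1-e_{2}) (1-e_{1})
  = \sum_{C \subseteq [n]} (-1)^{|C|} \cdot d_{C} ,
$$
where $d_{C}$ is the product of the generators indexed by $C$
in decreasing order.
We consider the following conditions on an element $F \in \Lambda$:
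\begin{equation}
F - 1 \in \Lambda_{+}
\qquad \text{ and } \qquad
F G \in \Lambda_{-} .
\label{equation_conditions}
\end{equation}

\begin{proposition}
If $F$ satisfies~\eqref{equation_conditions}, then
$\tp(F) = (-1)^{n} \cdot S(\lambda)$.
\label{proposition_S}
\end{proposition}
\begin{proof}
Define the linear map $L(X) = \pi(X \cdot (1-G))$.
The conditions give $\pi(F) = F-1$ and $\pi(FG) = 0$,
so $F = 1 + L(F)$.
As $1-G$ has no constant term, $L$ raises degrees and $L^{n+1} = 0$.
Hence
$$ F = 1 + L(1) + L^{2}(1) + \cdots + L^{n}(1) . $$
Each application of $L$ multiplies on the right by
$(-1)^{1+|C|} \cdot d_{C}$, sums over all nonempty sets $C$,
and keeps the monomials whose index set has positive $\lambda$-sum. Therefore
$$
L^{k}(1) = \sum (-1)^{k + |C_{1}| + \cdots + |C_{k}|}
\cdot d_{C_{1}} \cdots d_{C_{k}} ,
$$
summed over the lists $\sigma = (C_{1}, \ldots, C_{k})$ of pairwise disjoint
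nonempty subsets of $[n]$ with
$\lambda_{C_{1} \cup \cdots \cup C_{j}} > 0$ for $1 \leq j \leq k$.
Such a term has degree $n$ exactly when $\sigma \in \mathcal{P}(\lambda)$,
and then it equals
$(-1)^{|\sigma| + n} \cdot (-1)^{g(\sigma)} \cdot e_{[n]}$.
\end{proof}

\begin{proposition}
Let $u = \sum_{i} c_{1}(\lambda_{i}) \, e_{i}$ and
$\alpha = \sum_{i<j} c_{2}(\lambda_{i},\lambda_{j}) \, e_{i} e_{j}$.
Then $F = E(u,\alpha)$ satisfies~\eqref{equation_conditions}.
\label{proposition_T}
\end{proposition}
\begin{proof}
Put $v = \sum_{i} e_{i}$ and $\omega = \sum_{i<j} e_{i} e_{j}$.
Lemma~\ref{lemma_product} gives
$G = E(-e_{n},0) \cdots E(-e_{1},0) = E(-v,-\omega)$, and then
$$ F G = E(u - v, \: \alpha - \omega - uv) . $$
By definition $u = \pi(v)$. Moreover
$$
\omega + uv
= \sum_{i<j} \big(1 + c_{1}(\lambda_{i}) - c_{1}(\lambda_{j})\big) \, e_{i} e_{j} ,
$$
so equation~\eqref{equation_c} says that $\alpha = \pi(\omega + uv)$.
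Thus $u$ and $\alpha$ lie in $\Lambda_{+}$, while
$u-v$ and $\alpha - \omega - uv$ lie in $\Lambda_{-}$.
Since both subspaces are closed under multiplication and
$1 \in \Lambda_{-}$, we conclude that
$F - 1 \in \Lambda_{+}$ and $FG \in \Lambda_{-}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}.]
The top coefficient of $E(u,\alpha)$ is $T(\lambda)$
by Lemma~\ref{lemma_matchings},
and it is $(-1)^{n} \cdot S(\lambda)$
by Propositions~\ref{proposition_S} and~\ref{proposition_T}.
\end{proof}

\begin{remark}
{\rm
For example, $\lambda = (3,-1,1)$ gives
$$
F = 1 + e_{1} + e_{3} + 2 e_{1} e_{2} + e_{1} e_{3} + 2 e_{1} e_{2} e_{3}
\qquad \text{ and } \qquad
FG = 1 - e_{2} .
$$
Hence $T(\lambda) = 2$ and $S(\lambda) = -2$.
}
\end{remark}

\section{Other weights}
\label{section_other_weights}

The argument did not depend on the particular values $-v$ and $-\omega$
in $G = E(-v,-\omega)$.
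Let $f(\sigma)$ be the permutation defined like $g(\sigma)$, but with each
block listed in increasing order.

\begin{proposition}
Let $y \in \Lambda^{1}$ and $\beta \in \Lambda^{2}$, and write
$E(y,\beta) = \sum_{C \subseteq [n]} w_{C} \, e_{C}$.
Put $x = -\pi(y)$ and $\gamma = -\pi(\beta + xy)$. Then
$$
\sum_{\sigma = (C_{1}, \ldots, C_{k}) \in \mathcal{P}(\lambda)}
(-1)^{k} \cdot (-1)^{f(\sigma)} \cdot w_{C_{1}} \cdots w_{C_{k}}
=
\tp(E(x,\gamma)) .
$$
\end{proposition}
\begin{proof}
Take $F = E(x,\gamma)$ and $G = E(y,\beta)$.
Then $FG = E(x+y, \gamma+\beta+xy)$ by Lemma~\ref{lemma_product},
and~\eqref{equation_conditions} holds by the choice of $x$ and $\gamma$.
Now iterate as in the proof of Proposition~\ref{proposition_S},
with $1 - G = - \sum_{C \neq \emptyset} w_{C} \, e_{C}$.
\end{proof}

Letting the generators commute removes the signs of the permutations,
and we recover~\cite[Corollary~A.3]{Morel}, which is
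also~\cite[Corollary~4.8]{EMR}.

\begin{corollary}[Morel]
The sum $\sum_{\sigma \in \mathcal{P}(\lambda)} (-1)^{|\sigma|}$
equals $(-1)^{n}$ if every entry of $\lambda$ is positive,
and it vanishes otherwise.
\end{corollary}
\begin{proof}
Replace $\Lambda$ by the commutative algebra
$\Rrr[e_{1}, \ldots, e_{n}]/(e_{1}^{2}, \ldots, e_{n}^{2})$.
The element $F = \prod_{\lambda_{i} > 0} (1+e_{i})$
satisfies~\eqref{equation_conditions}, since
$FG = \prod_{\lambda_{i} \leq 0} (1-e_{i})$.
The proof of Proposition~\ref{proposition_S} now gives
$\tp(F) = (-1)^{n} \cdot \sum_{\sigma \in \mathcal{P}(\lambda)} (-1)^{|\sigma|}$.
Finally, $\tp(F)$ is $1$ if all $\lambda_{i}$ are positive and $0$ otherwise.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Atkinson}
{\sc F.\ V.\ Atkinson,}
Some aspects of Baxter's functional equation,
{\it J.\ Math.\ Anal.\ Appl.} {\bf 7} (1963), 1--30.

\bibitem{Baxter}
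{\sc G.\ Baxter,}
An analytic problem whose solution follows from a simple algebraic identity,
{\it Pacific J.\ Math.} {\bf 10} (1960), 731--742.

\bibitem{EMR}
{\sc R.\ Ehrenborg, S.\ Morel and M.\ Readdy,}
Some combinatorial identities appearing in the calculation of the
cohomology of Siegel modular varieties,
{\it Algebr.\ Comb.} {\bf 2} (2019), 863--878; arXiv:1806.09175.

\bibitem{EMR_II}
{\sc R.\ Ehrenborg, S.\ Morel and M.\ Readdy,}
A generalization of combinatorial identities for stable discrete series constants,
{\it J.\ Comb.\ Algebra} {\bf 6} (2022), 109--183; arXiv:1912.00506.

\bibitem{Luque_Thibon}
{\sc J.-G.\ Luque and J.-Y.\ Thibon,}
Pfaffian and hafnian identities in shuffle algebras,
{\it Adv.\ in Appl.\ Math.} {\bf 29} (2002), 620--646; arXiv:math/0204026.

\bibitem{MNT}
{\sc F.\ Menous, J.-C.\ Novelli and J.-Y.\ Thibon,}
Mould calculus, polyhedral cones, and characters of combinatorial Hopf algebras,
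{\it Adv.\ in Appl.\ Math.} {\bf 51} (2013), 177--227; arXiv:1109.1634.

\bibitem{Morel}
{\sc S.\ Morel,}
Cohomologie d'intersection des vari\'et\'es modulaires de Siegel, suite,
{\it Compos.\ Math.} {\bf 147} (2011), 1671--1740; arXiv:1806.09910.

\bibitem{Spitzer}
{\sc F.\ Spitzer,}
A combinatorial lemma and its application to probability theory,
{\it Trans.\ Amer.\ Math.\ Soc.} {\bf 82} (1956), 323--339.

\end{thebibliography}

\end{document}
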